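\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{\bf A short proof of permanence for a class of non-monotone delay differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faria, Obaya and Sanz proved a permanence criterion for non-autonomous delay differential systems with a cooperative linear part and bounded, non-monotone birth terms. We give a short, self-contained proof of their theorem, under the same hypotheses. The upper and the lower bound each follow from one inequality, written at a time when $t\,x_i(t)$, respectively $t/x_i(t)$, suitably scaled, reaches a record value. No auxiliary system, comparison theorem, linear stability theory or iteration is needed. The argument also covers distributed delays, and is illustrated with a Nicholson system with patch structure.
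\end{abstract}

\section{Introduction}

Delay differential equations (DDEs) with patch structure describe populations which migrate among several habitats and reproduce after a maturation period. A basic question about such a model is whether it is permanent, that is, whether all positive solutions eventually lie between the same two positive constants.

This note deals with the family
\begin{equation}\label{sys}
x_i'(t)=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)x_j(t)+\sum_{k=1}^m\beta_{ik}(t)\,h_{ik}\big(t,x_i(t-\tau_{ik}(t))\big),
\end{equation}
where $t\ge0$ and $i=1,\dots,n$. The leading example is the Nicholson system, with $h_{ik}(t,x)=xe^{-c_{ik}(t)x}$. The main permanence theorem of Faria, Obaya and Sanz \cite[Theorem 3.3]{FOS} says, roughly, that \eqref{sys} is permanent if losses dominate migration, while births and migration together dominate losses at low densities. Our purpose is to give a simpler proof of this theorem.

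The proof in \cite{FOS}, which builds on Faria and R\"ost \cite{FR}, obtains the upper bound from an exponential stability theorem for diagonally dominant linear systems and the variation of constants formula. For the lower bound, \eqref{sys} is compared with an auxiliary cooperative DDE, by the theory in \cite{Smith}. The auxiliary system is then studied in three steps: an invariance property, an estimate relating the minima over two consecutive delay intervals, and a recursion based on that estimate. Faria later extended the theorem in \cite{F17,F18,F21}. The proofs of \cite[Theorem 2.1]{F17} and \cite[Theorem 2.3]{F21} retain this scheme. See also \cite{AB}, where the persistence of a Nicholson-type system with harvesting is studied through the smallest component of a solution.

Here we work directly with a solution of \eqref{sys}, and look at the times when the largest of the quantities $t/x_j(t)$, suitably scaled, reaches a record. At such a time the corresponding component has relative growth rate at most $1/t$, and its delayed values are at least $1-O(1/t)$ times its present value. If that value is small, the equation forces a relative growth rate bounded below by a positive constant, a contradiction. The records of $t\,x_j(t)$ give the upper bound in the same way.

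The ingredients have precedents. Testing the equation at a minimum over past times and components is done in \cite{FR,FOS}, and goes back to the method of Razumikhin (see \cite[Chapter 5]{HVL}). Running maxima with an increasing weight are used for decay estimates, with exponential weights in connection with Halanay's inequality \cite{Halanay}, and with powers of $t$ by Chen and Wang \cite{CW}. Lemma \ref{lem} below may also be seen as a weighted form of the fluctuation lemma \cite{HHG}. The contribution of this note is the observation that such a weight, applied to the reciprocals of the components, gives the uniform lower bound in a single step. No result from these works is used in the proofs.

Section 2 contains the notation and the lemma. The theorem is proved in Section 3. Section 4 treats its extension to distributed delays, \cite[Theorem 3.4]{FOS}. The extinction criteria and the results for constant coefficients in \cite{FOS} are not discussed.

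\section{Preliminaries}

Inequalities between vectors are understood componentwise, and $v\gg0$ means that all components of $v$ are positive. For $\tau\ge0$, initial conditions are taken at $t=0$ in the set
$$C_0=\{\phi\in C([-\tau,0];\R^n):\ \phi\ge0,\ \phi(0)\gg0\}.$$

\begin{defn}
Consider a DDE whose solutions with initial conditions in $C_0$ are defined on $[0,\infty)$. It is {\bf dissipative} if there is $L>0$ such that each of these solutions satisfies $x_i(t)\le L$ for all $i$ and all large $t$. It is {\bf uniformly persistent} if there is $\ell>0$ such that each of them satisfies $x_i(t)\ge\ell$ for all $i$ and all large $t$. It is {\bf permanent} if it has both properties. The constants $\ell,L$ do not depend on the solution, but the time from which the bounds hold may.
\end{defn}

The following elementary fact is our only tool.

\begin{lem}\label{lem}
Let $y_1,\dots,y_n:[0,\infty)\to(0,\infty)$ be continuous, and let $R>0$. Suppose that $\max_j y_j(r)\ge R$ for arbitrarily large $r$. Then there are arbitrarily large times $t$, each with an index $i$, such that
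\begin{equation}\label{record}
y_i(t)\ge R\qquad\text{and}\qquad s\,y_j(s)\le t\,y_i(t)\quad\text{for } 0\le s\le t,\ 1\le j\le n.
\end{equation}
If $y_i$ is differentiable at such a time, then $y_i'(t)\ge-y_i(t)/t$.
\end{lem}

\begin{proof}
Take $r>0$ with $\max_jy_j(r)\ge R$, and let $t\,y_i(t)$ be the maximum of $s\,y_j(s)$ over $s\in[0,r]$ and all $j$. Then $t\,y_i(t)\ge rR\ge tR$, so $t>0$ and \eqref{record} holds. Since the $y_j$ are bounded on compact intervals, $t\,y_i(t)\ge rR$ forces $t\to\infty$ as $r\to\infty$. Finally, \eqref{record} implies that $s\mapsto s\,y_i(s)$ has nonnegative derivative at $t$.
\end{proof}

\section{Permanence for a class of non-monotone and non-autonomous DDEs}

The hypotheses on \eqref{sys} are those of \cite{FOS}. For all indices $i,j,k$ with $j\ne i$:
\begin{itemize}
\item[(h1)] $d_i>0$ and $a_{ij}\ge0$ are bounded continuous functions on $[0,\infty)$;
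\item[(h2)] for some vector $u\gg0$ and some $\delta>0$,
$$d_i(t)u_i-\sum_{j\ne i}a_{ij}(t)u_j\ge\delta\quad\text{for large } t;$$
\item[(h3)] $\beta_{ik}\ge0$ and $\tau_{ik}\ge0$ are bounded continuous functions on $[0,\infty)$, and $\beta_i(t):=\sum_k\beta_{ik}(t)>0$;
\item[(h4)] $h_{ik}:[0,\infty)^2\to[0,\infty)$ is bounded, continuous, locally Lipschitz in $x$, and $h_i^-(x)\le h_{ik}(t,x)\le h_i^+(x)$. Here $h_i^\pm:[0,\infty)\to[0,\infty)$ are continuous, of class $C^1$ near $0$, with $h_i^\pm(0)=0$, $(h_i^\pm)'(0)=1$ and $h_i^-(x)>0$ for $x>0$.
\end{itemize}
We write $\tau=\max_{i,k}\sup_t\tau_{ik}(t)$ and $\bar\beta=\max_i\sup_t\beta_i(t)$. The community matrix $M(t)$ has diagonal entries $\beta_i(t)-d_i(t)$ and off-diagonal entries $a_{ij}(t)$.

\begin{thm}[{\cite[Theorem 3.3]{FOS}}]\label{main}
Assume (h1)--(h4), and that there are vectors $v\gg0$, $\eta\gg0$ with
\begin{equation}\label{growth}
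M(t)v\ge\eta\quad\text{for large } t.
\end{equation}
Then \eqref{sys} is permanent.
\end{thm}

\begin{proof}
Extend $h_{ik}$ by zero for $x<0$. The last sum in \eqref{sys} takes values in $[0,K]$ for some constant $K>0$, so the right-hand side grows at most linearly and solutions exist on $[0,\infty)$. Fix a solution $x$ with initial condition in $C_0$. As long as all its components are positive, $x_i'\ge-d_i(t)x_i$ for every $i$. Hence no component can reach zero, and $x(t)\gg0$ for $t\ge0$.

\medskip
{\it Step 1: the upper bound.} Put $R=2K/\delta$. We claim that $x_j(t)<Ru_j$ for all $j$ and all large $t$.

Otherwise, Lemma \ref{lem} applied to $y_j=x_j/u_j$ gives arbitrarily large $t$, and indices $i$, for which
$$p:=x_i(t)/u_i\ge R,\qquad x(t)\le pu,\qquad x_i'(t)\ge-pu_i/t.$$
By \eqref{sys} and (h2),
$$-pu_i/t\le x_i'(t)\le-p\delta+K\le-p\delta/2,$$
which is false for large $t$. Thus \eqref{sys} is dissipative, with $L=R\max_ju_j$.

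\medskip
{\it Step 2: the lower bound.} Choose $\theta\in(0,1)$ with $(1-\theta)\bar\beta v_i<\eta_i$ for all $i$. By (h4), there is $\varepsilon\in(0,L)$ such that $h_i^-(\xi)\ge\theta\xi$ on $[0,\varepsilon]$ for all $i$, and each $h_i^-$ has a positive minimum on $[\varepsilon,L]$. So there is $\mu>0$, independent of the solution, with
\begin{equation}\label{h}
h_i^-(\xi)\ge\theta\min\{\xi,\mu v_i\}\quad\text{for } 0\le\xi\le L,\ 1\le i\le n.
\end{equation}
We claim that $x_j(t)>\mu v_j$ for all $j$ and all large $t$.

Otherwise, Lemma \ref{lem} applied to $y_j=v_j/x_j$, with threshold $1/\mu$, gives arbitrarily large $t$, and indices $i$, for which
\begin{equation}\label{ray}
z:=x_i(t)/v_i\le\mu,\qquad x(s)\ge\frac st\,zv\quad\text{for } 0\le s\le t,
\end{equation}
and $x_i'(t)\le zv_i/t$. For large $t$, each delayed value $x_i(t-\tau_{ik}(t))$ lies between $(1-\tau/t)zv_i$ and $L$. Since $z\le\mu$, \eqref{h} yields
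$$h_{ik}\big(t,x_i(t-\tau_{ik}(t))\big)\ge\theta(1-\tau/t)zv_i\ge(\theta-\tau/t)zv_i .$$
Insert this and $x(t)\ge zv$ in \eqref{sys}, divide by $z$, and use \eqref{growth}:
\begin{equation}\label{key}
\begin{split}
\frac{v_i}{t}\ge\frac{x_i'(t)}{z}
&\ge-d_i(t)v_i+\sum_{j\ne i}a_{ij}(t)v_j+\Big(\theta-\frac\tau t\Big)\beta_i(t)v_i\\
&\ge\eta_i-\Big(1-\theta+\frac\tau t\Big)\bar\beta v_i .
\end{split}
\end{equation}
By the choice of $\theta$, this is false for large $t$, whatever the index $i$. Thus \eqref{sys} is uniformly persistent, with $\ell=\mu\min_jv_j$.
\end{proof}

\begin{rmk}
The weight $t$ serves two purposes. Unweighted record minima need not occur at large times, whereas the records in Lemma \ref{lem} do. Moreover, the errors in \eqref{ray} are proportional to $z$, so that $z$ cancels in \eqref{key}. This is why there is no need to prove first that $\liminf_{t\to\infty}x_i(t)>0$, as an argument with the usual fluctuation lemma would require.
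\end{rmk}

The proof gives explicit bounds, which do not depend on the delays.

\begin{exmp}
Consider the Nicholson system, that is, \eqref{sys} with $h_{ik}(t,x)=xe^{-c_{ik}(t)x}$, where the $c_{ik}$ are continuous and $0<c_-\le c_{ik}(t)\le c_+$. Assume (h1)--(h3) and \eqref{growth}, and let $\theta$ be as in Step 2. Then (h4) holds with $h_i^\pm(x)=xe^{-c_\mp x}$, and one may take $K=\bar\beta/(ec_-)$. The function $h_i^-$ is unimodal, and $h_i^-(\xi)\ge\theta\xi$ for $0\le\xi\le c_+^{-1}\ln(1/\theta)$. Hence Step 1 and \eqref{h} hold with
$$L=\frac{2\bar\beta\max_ju_j}{e\,c_-\delta},\qquad
\mu=\frac{\min\{c_+^{-1}\ln(1/\theta),\ Le^{-c_+L}\}}{\max_jv_j}.$$
Every solution with initial condition in $C_0$ eventually satisfies $\mu v_j<x_j(t)<L$ for all $j$.
\end{exmp}

\begin{rmk}
The boundedness of $d_i$ and $a_{ij}$ was not used; that it can be dropped is known from \cite{F21}. The boundedness of the delays can be weakened to $\tau_{ik}(t)=o(t)$ as $t\to\infty$. In that case $t-\tau_{ik}(t)$ is bounded below and tends to infinity, so initial conditions are still given on a compact interval. The proof is unchanged, with $\max_{i,k}\tau_{ik}(t)$ in place of $\tau$ in Step 2. This bears on the question about infinite delay raised at the end of Section 3 of \cite{FOS}, but does not settle it in general.
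\end{rmk}

\section{Systems with distributed delays}

We now allow distributed delays in both the migration and the birth terms:
\begin{equation}\label{dist}
x_i'(t)=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)\int_{-\tau}^0x_j(t+s)\,d_s\nu_{ij}(t,s)+\sum_{k=1}^m\beta_{ik}(t)\,g_{ik}(t),
\end{equation}
where $g_{ik}(t)$ stands for either
$$\int_{-\tau}^0h_{ik}\big(t+s,x_i(t+s)\big)\,d_s\rho_{ik}(t,s)
\quad\text{or}\quad
h_{ik}\Big(t,\int_{-\tau}^0x_i(t+s)\,d_s\rho_{ik}(t,s)\Big).$$
The kernels $\nu_{ij}(t,\cdot)$, $\rho_{ik}(t,\cdot)$ define probability measures on $[-\tau,0]$ and depend measurably on $t$. Solutions are therefore locally absolutely continuous, and satisfy \eqref{dist} almost everywhere. The time argument of $h_{ik}$ plays no role below, and the bounds in (h4) are understood to hold for all its values.

\begin{thm}[{\cite[Theorem 3.4]{FOS}}]
Assume (h1), (h3), (h4) and \eqref{growth}. If \eqref{dist} is dissipative, then it is uniformly persistent.
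\end{thm}

\begin{proof}
Solutions with initial conditions in $C_0$ are positive, as before. Take $L$ from the dissipativeness, and $\theta,\mu$ as in Step 2. For a solution $x$, put $\underline x_j(t)=\min_{[t-\tau,t]}x_j$. By \eqref{h}, with either form of $g_{ik}$, for almost all large $t$ we have
$$x_i'(t)\ge G_i(t):=-d_i(t)x_i(t)+\sum_{j\ne i}a_{ij}(t)\underline x_j(t)+\theta\beta_i(t)\min\{\underline x_i(t),\mu v_i\}.$$
If it is not true that $x(t)\gg\mu v$ for all large $t$, Lemma \ref{lem} gives \eqref{ray} at arbitrarily large times $t$. For $s<t$ close to $t$ it follows that
$$\int_s^tG_i(r)\,dr\le x_i(t)-x_i(s)\le(t-s)\,zv_i/t.$$
Since $G_i$ is continuous, $G_i(t)\le zv_i/t$. Also $\underline x_j(t)\ge(1-\tau/t)zv_j$ by \eqref{ray}. Thus the computation \eqref{key} becomes
$$\frac{v_i}t\ge\frac{G_i(t)}z\ge\eta_i-\Big(1-\theta+\frac\tau t\Big)\bar\beta v_i-\frac\tau t\sum_{j\ne i}a_{ij}(t)v_j .$$
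As the $a_{ij}$ are bounded, this is again false for large $t$.
\end{proof}

\end{document}
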